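\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{claim}{Claim}[section]

\title{The chromatic number of the plane is at least $5$ -- a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof that every coloring of the plane with four colors has a monochromatic pair of points at distance $1$.
\end{abstract}
\maketitle

\section{\bf Introduction}

How many colors does it take to color the plane if points at distance $1$ must get different colors? The question was asked by Nelson in 1950, and the answer, $\chi(\mathbb{E}^2)$, is called the \emph{chromatic number of the plane}. The Moser spindle and a tiling by hexagons give $4\le \chi(\mathbb{E}^2)\le 7$; see \cite{soifer} for the history.

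Falconer \cite{falconer} showed in 1981 that four colors are not enough if the color classes are measurable. For arbitrary colorings this was proved in 2018 by de Grey \cite{degrey}, and then by Exoo and Ismailescu \cite{EI}, in both cases with a computer. Parts \cite{parts} later reduced the verification to $787$ checks that can be done by hand. In 2026, OpenAI \cite{openai} obtained $\chi(\mathbb{E}^2)\ge 6$ by a long argument, which uses ergodic theory to pass from arbitrary colorings to measurable ones. The aim of this note is a short proof of $\chi(\mathbb{E}^2)\ge 5$, with no assumption on the color classes.

We identify the plane with $\mathbb{C}$. A \emph{proper $4$-coloring} is a map $c:\mathbb{C}\to\{1,2,3,4\}$ with $c(z)\ne c(w)$ whenever $|z-w|=1$. We call $p:[0,\infty)\to[-1,1]$ \emph{positive definite} if there are unit vectors $f_z$, $z\in\mathbb{C}$, in a real Hilbert space such that
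\[
\langle f_z,f_w\rangle=p(|z-w|)\qquad\text{for all } z,w\in\mathbb{C}.
\]
Let $U$ be the following set of $18$ points on the unit circle:
\[
U=\{\omega^j,\ \omega^j\tau,\ \omega^j\bar\tau \,:\, 0\le j\le 5\},\qquad\text{where}\quad
\omega=\frac{1+i\sqrt3}{2},\quad \tau=\frac{\sqrt{33}+i\sqrt3}{6}.
\]

The proof consists of three assertions.

\medskip
{\bf (a)} \emph{If a proper $4$-coloring exists, then there is a positive definite function $p$ with $p(1)=0$ and}
\begin{align}
1-p(1/n)&\ge 1/n &&\text{for all integers } n\ge1, \label{lower}\\
1-p(|z|)&\le \sum_{u\in U}p(|z-u|) &&\text{for all } z\in\mathbb{C}. \label{upper}
\end{align}

{\bf (b)} \emph{Every positive definite function is continuous on $(0,\infty)$.}

\medskip
{\bf (c)} \emph{If $p$ is positive definite, is continuous on $(0,\infty)$, and satisfies $p(1)=0$ and \eqref{upper}, then $1-p(\varepsilon)=O(\varepsilon^2)$ as $\varepsilon\to0$.}

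\medskip
By {\bf (b)} and {\bf (c)}, the function given by {\bf (a)} would satisfy $1-p(1/n)=O(1/n^2)$, contrary to \eqref{lower}. Hence there is no proper $4$-coloring, and $\chi(\mathbb{E}^2)\ge5$.

Besides basic real analysis and Hilbert space geometry, we use one classical theorem, due to von Neumann \cite{neumann} (see also \cite[Appendix G.2]{BHV}): \emph{every solvable group $G$ has an invariant mean}. This is a linear functional $F\mapsto M_gF(g)$, defined on all bounded functions $F:G\to\mathbb{R}$, such that
\[
\inf F\le M_gF(g)\le\sup F\qquad\text{and}\qquad M_gF(gh)=M_gF(g)\quad\text{for all } h\in G.
\]
Like any average, it is monotone and satisfies $(MF)^2\le M(F^2)$. We will twice use a mean to define a positive semidefinite inner product. Each time, it is understood that we factor out the vectors of norm zero and complete, to obtain a Hilbert space.

\section{\bf Proof of assertion (a)}

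The only finite configuration we need is shown in Figure~\ref{config}. It expresses the known fact that the origin cannot be given two colors at once; see Frankl, Hubai and P\'alv\"olgyi \cite{FHP}.

\begin{claim}\label{hexagons}
In every proper $4$-coloring $c$, all four colors appear on $\{0\}\cup U$.
\end{claim}

\begin{proof}
Suppose not. Since $c(0)$ does not appear on $U$, only two colors do. Call these two colors \emph{dark} and the other two \emph{light}. The set $U$ consists of three regular hexagons of side $1$, and the dark colors alternate around each of them. So on $U$, multiplication by $\omega$ or by $-1=\omega^3$ switches the color, and multiplication by $\omega^2$ preserves it. Also, if $u,v\in U$ have different colors, then $u+v$ is light, being at distance $1$ from both.

Consider the following sums of two points of $U$:
\[
A=\tau+(-\bar\tau)=i/\sqrt3,\qquad B=\omega^2+\omega\bar\tau,\qquad C=\omega\tau+(-\bar\tau).
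\]
From $(1+\omega)A=\omega^2$ and $\omega-1=\omega^2$ we get $B=A+\omega\tau$ and $C=A+\omega^2\tau$. Thus $ABC$ is an equilateral triangle of side $1$.

If $c(\tau)=c(\bar\tau)$, then $A$ is light. If $c(\tau)\ne c(\bar\tau)$, we may assume that $c(1)=c(\bar\tau)$, after reflecting the coloring in the real axis if necessary. Then $B$ and $C$ are light, so $A$ is dark.

In either case the same reasoning applies after all points are multiplied by $\omega^2$ or $\omega^4$. Hence $A$, $\omega^2A$, $\omega^4A$ are all light or all dark. This is impossible, as they are at mutual distance $1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.1]
\foreach \s in {0,16.779,-16.779}{
  \foreach \k in {0,60,120,180,240,300}{
    \draw[gray!45] ({\s+\k}:1) -- ({\s+\k+60}:1);}}
\coordinate (A) at (0,0.5774);
\coordinate (B) at (0.2287,1.5508);
\coordinate (C) at (-0.7287,1.2622);
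\coordinate (D) at (210:0.5774);
\coordinate (E) at (330:0.5774);
\draw[dashed] (16.779:1) -- (A) -- (163.221:1) -- (C) -- (76.779:1);
\draw[dashed] (120:1) -- (B) -- (43.221:1);
\draw[blue,thick] (A) -- (B) -- (C) -- (A) -- (D) -- (E) -- (A);
\foreach \s in {0,16.779,-16.779}{
  \foreach \k in {0,60,120,180,240,300}{
    \fill ({\s+\k}:1) circle (0.022);}}
\foreach \v in {A,B,C,D,E}{\draw[fill=white] (\v) circle (0.03);}
\node at (0.13,0.66) {$A$};
\node[above] at (B) {$B$};
\node[above left] at (C) {$C$};
\node[below] at (D) {$\omega^2A$};
\node[below] at (E) {$\omega^4A$};
\node[right] at (0:1) {$1$};
\node[right] at (16.779:1) {$\tau$};
\node[right] at (-16.779:1) {$\bar\tau$};
\end{tikzpicture}
\caption{The set $U$ (black) and the two triangles. Every segment drawn has length $1$.}
\label{config}
\end{figure}

Now fix a proper $4$-coloring $c$. The motions $z\mapsto vz+w$ with $|v|=1$ form a solvable group $G$, since the translations are an abelian normal subgroup with abelian quotient. Let $M$ be an invariant mean on $G$, and give the bounded functions $G\to\mathbb{R}^4$ the inner product $M_g\big(F(g)\cdot F'(g)\big)$. Put $f_z(g)=e_{c(gz)}$, where $e_1,\dots,e_4$ is the standard basis. These are unit vectors, and
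\[
\langle f_z,f_w\rangle=M_g\,\mathbf{1}[c(gz)=c(gw)].
\]
By invariance, the right side depends only on $|z-w|$; call it $p(|z-w|)$. Then $p$ is positive definite and $p(1)=0$.

For each $g\in G$, the map $z\mapsto c(gz)$ is a proper $4$-coloring. In it, two consecutive points among $0,\frac1n,\frac2n,\dots,1$ have different colors. Taking means gives $1\le n(1-p(1/n))$, which is \eqref{lower}. Moreover, by Claim~\ref{hexagons},
\[
1\le \mathbf{1}[c(gz)=c(g0)]+\sum_{u\in U}\mathbf{1}[c(gz)=c(gu)],
\]
and taking means gives \eqref{upper}. This proves {\bf (a)}.

\section{\bf Proof of assertion (b)}

In this section $M$ is an invariant mean on the group $\mathbb{R}/\mathbb{Z}$, which we identify with $[0,1)$. The indicator of an interval has mean equal to its length: this holds for half-open intervals of length $1/n$ by invariance, and then in general by additivity and monotonicity. For a bounded $F:\mathbb{R}\to\mathbb{R}$, we write $M_xF(x)$ for the mean of its restriction to $[0,1)$. There, $F(x+h)$ agrees with $F((x+h)\bmod 1)$ outside an interval of length at most $|h|$, so
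\begin{equation}\label{shift}
|M_xF(x+h)-M_xF(x)|\le 2|h|\sup|F|.
\end{equation}

We first show, by the differencing method of Weyl and van der Corput, that averages along polynomials see only the continuous part of a group of isometries.

\begin{claim}\label{weyl}
Let $S_h$, $h\in\mathbb{R}$, be bijective linear isometries of a real Hilbert space $H$ with $S_{h+k}=S_hS_k$, and let $a,b\in H$. There is a continuous function $\psi:\mathbb{R}\to\mathbb{R}$ such that
\[
M_x\langle S_{q(x)}a,b\rangle=M_x\,\psi(q(x))
\]
for every nonconstant real polynomial $q$.
\end{claim}

\begin{proof}
The vectors $v$ such that $\|S_hv-v\|\to0$ as $h\to0$ form a closed subspace $H_0$. Write $a=a_0+a_1$ with $a_0\in H_0$ and $a_1\perp H_0$. The function $\psi(h)=\langle S_ha_0,b\rangle$ is continuous, so it suffices to prove that
\[
M_x\langle S_{q(x)}a_1,v\rangle=0\qquad\text{for all } v\in H.
\]
We use induction on the degree of $q$.

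Let $q(x)=\alpha x+\beta$ with $\alpha\ne0$. By the Riesz representation theorem, there is $v'\in H$ with $M_x\langle S_{q(x)}w,v\rangle=\langle w,v'\rangle$ for all $w\in H$. Replacing $w$ by $S_{-h}w$ amounts to replacing $x$ by $x-h/\alpha$, so \eqref{shift} gives $\|S_hv'-v'\|\le 2|h/\alpha|\,\|v\|$. Thus $v'\in H_0$, and $\langle a_1,v'\rangle=0$ as required.

Now let $q$ have degree $d\ge2$, and put $V(x)=\frac1N\sum_{j=1}^N S_{q(x+j/N^2)}\,a_1$. For $j\ne k$, the polynomial $q(x+j/N^2)-q(x+k/N^2)$ has degree $d-1$. By the induction hypothesis with $v=a_1$, the cross terms in $\|V(x)\|^2$ have mean zero, so $M_x\|V(x)\|^2=\|a_1\|^2/N$. By \eqref{shift} and the Cauchy--Schwarz inequality,
\[
|M_x\langle S_{q(x)}a_1,v\rangle|\le |M_x\langle V(x),v\rangle|+\frac2N\|a_1\|\,\|v\|
\le\Big(\frac1{\sqrt N}+\frac2N\Big)\|a_1\|\,\|v\|.
\]
Let $N\to\infty$.
\end{proof}

Two observations allow us to apply this to $p$. By the theorem of Pythagoras, $p$ has the form $\langle S_Ra,b\rangle$ as a function of the \emph{squared} distance $R$. And the squared distances between the points $e^{i\theta},e^{2i\theta},\dots,e^{ni\theta}$ are all polynomials in the single variable $\cos\theta$.

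\begin{claim}\label{continuity}
A positive definite function $p$ is continuous at every $r>0$.
\end{claim}

\begin{proof}
Fix $n\ge2$. For $x\in[0,1]$, let $u=u(x)=e^{i\theta}$, where $0<\theta<\pi$ and $\cos\theta=1-(1+x)/n^2$. Then $\sin(\theta/2)\le1/n$, so $\theta\le\pi/n$. Recall that $\cos m\theta$ is a polynomial of degree $m$ in $\cos\theta$. Hence, for $s,t\in[r/2,2r]$ and $1\le m<n$,
\[
|s-tu^m|^2=s^2+t^2-2st\cos m\theta
\]
is a nonconstant polynomial in $x$. It is positive on $[0,1]$, because $0<m\theta<\pi$. By compactness, all these values lie in one interval $[\delta,L]$ with $0<\delta<1$.

Let $f_z\in H$ be unit vectors with $\langle f_z,f_w\rangle=p(|z-w|)$. Give the bounded functions $\mathbb{R}\to H$ of bounded support the inner product
\[
\langle a,b\rangle=M_y\sum_{k\in\mathbb{Z}}\langle a(y+k),b(y+k)\rangle .
\]
It is preserved by the shifts $(S_Ra)(y)=a(y-R)$. Take
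\[
a(y)=f_{i\sqrt{-y}}\quad\text{for } -L\le y\le0,\qquad\qquad b(y)=\delta^{-1}f_{\sqrt y}\quad\text{for } 0\le y<\delta,
\]
both being zero elsewhere. If $R\in[\delta,L]$ and $0\le y<\delta$, then $a(y-R)=f_{i\sqrt{R-y}}$, and the points $i\sqrt{R-y}$ and $\sqrt y$ are at distance $\sqrt R$. Therefore
\[
\langle S_Ra,b\rangle=p(\sqrt R)\qquad\text{for } R\in[\delta,L].
\]
Claim~\ref{weyl} now gives a continuous function $\psi$, independent of $s$, $t$ and $m$, such that
\[
J_m(s,t):=M_x\,p(|s-tu^m|)=M_x\,\psi(|s-tu^m|^2).
\]
Since $\psi(|s-tu^m|^2)$ is uniformly continuous in $(s,t,x)$, each $J_m$ is continuous on $[r/2,2r]^2$.

Finally, for $s\in[r/2,2r]$ let $W(x)=\frac1n\sum_{j=1}^n(f_{ru^j}-f_{su^j})$. Then $\langle W(x),f_0\rangle=p(r)-p(s)$ for every $x$, so
\[
(p(r)-p(s))^2\le M_x\|W(x)\|^2\le\frac4n+\frac1{n^2}\sum_{j\ne k}\Big(J_{|j-k|}(r,r)-2J_{|j-k|}(r,s)+J_{|j-k|}(s,s)\Big).
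\]
As $s\to r$, each term of the sum tends to $0$. Thus $\limsup_{s\to r}(p(r)-p(s))^2\le4/n$, and $n$ was arbitrary.
\end{proof}

\section{\bf Proof of assertion (c)}

Once $p$ is continuous on $(0,\infty)$, it is Borel measurable, and we can use ordinary integrals.

\begin{claim}\label{quadratic}
Let $p$ be a Borel measurable positive definite function that satisfies $p(1)=0$ and \eqref{upper}. There is a constant $K$ such that $1-p(\varepsilon)\le K\varepsilon^2$ for all $\varepsilon>0$.
\end{claim}

\begin{proof}
With $f_z$ as in the definition of positive definiteness, put
\[
d_z=f_{z+\varepsilon}-f_z,\qquad \Delta(z)=2p(|z|)-p(|z+\varepsilon|)-p(|z-\varepsilon|),\qquad D=\Delta(0)=2(1-p(\varepsilon)).
\]
Then $\langle d_z,d_w\rangle=\Delta(z-w)$, and in particular $|\Delta|\le D$.

Let $\xi_1,\xi_2,\dots$ be independent uniform random points of the unit circle. Averaging \eqref{upper} over the circle $|z|=\varepsilon$ gives $D/2\le18\,\mathbf{E}\,p(|\xi_1-\varepsilon|)$. Since $p(1)=0$ and $-\xi_1$ is distributed like $\xi_1$, this says that $\mathbf{E}\,\Delta(\xi_1)\le-D/18$. Hence
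\[
0\le\mathbf{E}\,\Big\|d_0+\frac{18}{N}\sum_{j=1}^Nd_{\xi_j}\Big\|^2\le D-2D+324\Big(\frac DN+\frac{N-1}{N}\,\mathbf{E}\,\Delta(\xi_1-\xi_2)\Big).
\]
Letting $N\to\infty$, we obtain $\mathbf{E}\,\Delta(\xi_1-\xi_2)\ge D/324$.

The Jacobian of $(\alpha,\beta)\mapsto e^{i\alpha}-e^{i\beta}$ has absolute value $|\sin(\alpha-\beta)|$, which is nonzero almost everywhere. So $\xi_1-\xi_2$ has a density $\rho$ with respect to area. Choose a smooth function $\rho_0$ of compact support with $\int|\rho-\rho_0|\le1/648$; this choice does not involve $\varepsilon$. Using $|\Delta|\le D$, a change of variables, and then Taylor's formula with $|p|\le1$, we get
\[
\frac{D}{648}\le\int\rho_0\,\Delta=\int p(|z|)\big(2\rho_0(z)-\rho_0(z-\varepsilon)-\rho_0(z+\varepsilon)\big)
\le\varepsilon^2\int\Big|\frac{\partial^2\rho_0}{\partial x^2}\Big|,
\]
where $x=\operatorname{Re}z$ and the integrals are over the plane. As $D=2(1-p(\varepsilon))$, the claim follows.
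\end{proof}

This proves {\bf (c)} and completes the proof that $\chi(\mathbb{E}^2)\ge5$.

\section{\bf Comments}

The proofs in \cite{degrey,EI,parts} explore the colorings of graphs with hundreds of vertices or more. For example, two of the steps in \cite{EI} run through $18694$ and $13357$ colorings, and even the recent $5$-chromatic graph of Heule and Przybocki \cite{HP} has $449$ vertices. The theorem also follows from the result of D\'ucz and Varga \cite{DV} that the fractional chromatic number of the plane exceeds $4$, which rests on a linear programming bound for a $29$-vertex graph. In the proof above, the whole case analysis is the two cases of Claim~\ref{hexagons}.

The price is that the argument is not constructive, since invariant means are obtained from the axiom of choice. A finite $5$-chromatic unit distance graph exists by the de Bruijn--Erd\H{o}s theorem \cite{dBE}, but we do not exhibit one.

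The closest earlier work is \cite{openai}. The plan of averaging a coloring over motions, and then showing that rotation invariance forces regularity, comes from there. Assertion {\bf (b)} takes the place of the rigidity theorem of that paper, which concerns rotation-invariant measures on the characters of the algebraic numbers, and which is proved with Furstenberg--Zimmer towers, transfinite induction and an argument in number fields. The linear case of Claim~\ref{weyl} is essentially the argument used for line averages in \cite{openai}. What appears to be new is the proof of Claim~\ref{continuity}, where passing to squared distances and averaging over $\cos\theta$ make the structure theory unnecessary. For measurable $p$, assertion {\bf (b)} is a theorem of Crum \cite{crum}.

The function $p$ in {\bf (a)} belongs to the probabilistic formulation of the problem studied in the Polymath16 project; see \cite{agoston}. The proposal to base a human-verifiable proof on a bichromatic origin also comes from that project and is developed in \cite{FHP}, where the remaining step is left as a conjecture. Assertion {\bf (c)} plays the role of Falconer's analysis \cite{falconer} of a boundary point between two colors, but it needs only the function $p$, rather than a measurable coloring.

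Two questions remain. If the means are replaced by finite averages, how large is the resulting $5$-chromatic graph? And since {\bf (b)} does not involve the number of colors, can {\bf (a)} and {\bf (c)} be replaced by comparably short arguments that rule out five colors?

\begin{thebibliography}{99}

\bibitem{agoston} P. \'Agoston, Probabilistic formulation of the Hadwiger--Nelson problem, arXiv:2112.07665 (2021).

\bibitem{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{dBE} N. G. de Bruijn, P. Erd\H{o}s, A colour problem for infinite graphs and a problem in the theory of relations, \emph{Indag. Math.} {\bf 13} (1951).

\bibitem{crum} M. M. Crum, On positive-definite functions, \emph{Proc. London Math. Soc.} (3) {\bf 6} (1956), 548--560.

\bibitem{DV} \'A. D\'ucz, D. Varga, A unit-distance graph in the plane with independence ratio below $1/4$, arXiv:2606.28157 (2026).

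\bibitem{EI} G. Exoo, D. Ismailescu, The chromatic number of the plane is at least 5: a new proof, \emph{Discrete Comput. Geom.} {\bf 64} (2020), 216--226.

\bibitem{falconer} K. J. Falconer, The realization of distances in measurable subsets covering $\mathbb{R}^n$, \emph{J. Combin. Theory Ser. A} {\bf 31} (1981), 184--189.

\bibitem{FHP} N. Frankl, T. Hubai, D. P\'alv\"olgyi, Almost-monochromatic sets and the chromatic number of the plane, arXiv:1912.02604 (2019).

\bibitem{degrey} A. D. N. J. de Grey, The chromatic number of the plane is at least 5, \emph{Geombinatorics} {\bf 28} (2018), 18--31.

\bibitem{HP} M. J. H. Heule, B. Przybocki, From two heptagrams to a 449-vertex 5-chromatic unit-distance graph, arXiv:2611.28518 (2026).

\bibitem{neumann} J. von Neumann, Zur allgemeinen Theorie des Masses, \emph{Fund. Math.} {\bf 13} (1929), 73--116.

\bibitem{openai} OpenAI, The Euclidean plane is not five-colorable, preprint (September 2026), \url{https://github.com/openai/math}.

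\bibitem{parts} J. Parts, The chromatic number of the plane is at least 5 -- a human-verifiable proof, \emph{Geombinatorics} {\bf 30} (2020), 77--102.

\bibitem{soifer} A. Soifer, \emph{The Mathematical Coloring Book}, Springer, 2009.

\end{thebibliography}

\end{document}
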